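\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,bm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\def\bD{\mathbb{D}}
\def\bG{\mathbb{G}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\scI{\mathscr{I}}
\newcommand{\bR}{{\bm R}}
\newcommand{\RGam}{{\bm R}\Gamma}
\newcommand{\Ce}{\check{\mathcal{C}}}
\newcommand{\cHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
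\newcommand{\Homcom}{\underline{\mathrm{Hom}}}

\title[Local cohomology duality for flips and flops]{A short proof of local cohomology duality for flips and flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yeung's theorem that the $\bZ$-graded algebra of a flip, or of a strongly crepant flop, is Gorenstein, and that its two local cohomology complexes are dual to each other. Both statements are read off from one exact triangle, whose first term is computed weight by weight. No compatibility between the Grothendieck dualities on the two sides has to be checked.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Bondal and Orlov \cite{BO95}, a basic problem in birational geometry has been to compare the derived categories on the two sides of a flip or a flop. One way to set up the comparison is to present both sides as GIT quotients of a single space by $\bG_m$ (see \cite{Tha96}, and \cite{HL15, BFK19} for derived categories). Each side then loses what is supported on its unstable locus, and this loss is measured by a local cohomology complex. Yeung \cite{Yeu19} discovered that the two complexes are dual to each other. The purpose of this paper is to give a simpler proof of his theorem.

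Let $k$ be a field of characteristic zero. A \emph{log flip} is a pair of small projective birational morphisms of normal $n$-dimensional varieties over $k$,
\begin{equation} \label{log_flip}
X^- \xrightarrow{\ \pi^-\ } Y \xleftarrow{\ \pi^+\ } X^+ ,
\end{equation}
together with a Weil divisor $D_Y$ on $Y$ whose strict transforms $D^{\pm}$ are $\bQ$-Cartier, with $\pm D^{\pm}$ ample over $Y$. It determines a sheaf of $\bZ$-graded algebras and two graded ideals,
\[
\cA := \bigoplus_{i \in \bZ} \cO_Y(iD_Y), \qquad \scI^+ := \cA_{>0} \cdot \cA, \qquad \scI^- := \cA_{<0} \cdot \cA .
\]
Write $\cD(\Gr(\cA))$ for the derived category of quasi-coherent graded $\cA$-modules. A dualizing complex $\omega$ on $Y$ gives a duality $\bD_Y$ on graded $\cA$-modules, with weight components
$\bD_Y(\cM)_i = \bR\cHom_{\cO_Y}(\cM_{-i}, \omega)$.
Let $\omega_Y^{\bullet}$ be the canonical dualizing complex of $Y$ over $k$. We prove the following

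\begin{thm} \label{main_thm}
Let \eqref{log_flip} be a log flip in which $X^-$ and $X^+$ have klt singularities, and suppose that $aD_Y - K_Y$ is Cartier, where $a \in \{0,1\}$. Define $\bD_Y$ by the dualizing complex
$\omega := \omega_Y^{\bullet}[-n] \otimes \cO_Y(aD_Y - K_Y)$.
Then
\[
\RGam_{\scI^+}(\cA)(a)[1] \, \cong \, \bD_Y(\RGam_{\scI^-}(\cA)) \qquad \text{in } \cD(\Gr(\cA)),
\]
and $\cA(U)$ is a Gorenstein ring for every affine open $U \subset Y$.
\end{thm}

Flips are the case $a = 1$, $D_Y = K_Y$. Strongly crepant flops, meaning log flips with $K_Y$ Cartier, are the case $a = 0$. Rational Gorenstein singularities are canonical \cite[Corollary 5.24]{KM98}, hence klt. Thus Theorem \ref{main_thm} contains both parts of \cite[Theorem 1.11]{Yeu19}, with the same dualizing complexes. That klt singularities suffice was already noted there, for proper varieties.

To describe the proofs, abbreviate the local cohomology triangles of $\cA$ as
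\begin{equation} \label{loc_triangle}
\Gamma^{\pm} \longrightarrow \cA \xrightarrow{\ \eta^{\pm}\ } C^{\pm} \longrightarrow \Gamma^{\pm}[1],
\end{equation}
where $\Gamma^{\pm} := \RGam_{\scI^{\pm}}(\cA)$, and $C^{\pm} := \Ce_{\scI^{\pm}}(\cA)$ is the \v{C}ech complex. Grothendieck duality for $\pi^{\pm}$ says that $C^{\pm}(a)$ and $\bD_Y(C^{\pm})$ are isomorphic in each weight. Most of the work in \cite{Yeu19} goes into two refinements of this fact. First, the isomorphisms are assembled into $\cA$-linear isomorphisms $\Phi^{\pm}$, by means of the graded Greenlees--May theory of \cite{Yeu20}. Second, $\Phi^+$ and $\Phi^-$ are shown to induce the same map $\cA(a) \to \bD_Y(\cA)$, by following trace maps through a common resolution of singularities. The $3 \times 3$-lemma and Kawamata--Viehweg vanishing then give the theorem. The later account \cite[Section 2]{Yeu21} takes the same route, and we know of no other proof.

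We need neither refinement. We start instead from the object
\[
\Omega \, := \, \bD_Y \bigl( \cone( \cA \to C^+ \oplus C^- ) \bigr),
\]
which is a complex of graded $\cA$-modules by construction. For formal reasons, $\Omega$ has finite injective dimension over affine open sets, and satisfies $\RGam_{\scI^+}(\Omega)[1] \cong \bD_Y(\Gamma^-)$. So the theorem amounts to $\Omega \cong \cA(a)$. The point is that this can be checked one weight at a time, with arbitrary isomorphisms: once $\Omega$ is known to be a module with reflexive components, any generator of $\Omega_{-a} \cong \cO_Y$ generates it freely.

The geometric inputs (Lemma \ref{input_lemma}) are those of \cite{Yeu19}. From that paper we also take the idea of covering the weights by two half-lines, one for each side, and the idea of obtaining the Gorenstein property by dualizing flat complexes. What is new is the use of $\Omega$ in place of the maps $\Phi^{\pm}$. The formula for $\RGam_{\scI^+}(\Omega)$ has a precedent in the duality of Herzog and Rahimi \cite{HR06} for standard bigraded algebras over a field (see also \cite{CCHS07}), where the canonical module plays the role of $\Omega$. The Gorenstein statement is related to results on Cox rings \cite{HK10, GOST12, BM21}. We use none of these results.

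The proof occupies Sections \ref{graded_sec} and \ref{flip_sec}. Section \ref{HFF_sec}, which is not needed for it, recovers Yeung's axiomatic version of the theorem from the same object $\Omega$.

\vspace{0.3cm}

\textbf{Conventions.} Complexes are indexed cohomologically. A subscript $i$ denotes the weight, and $\cM(a)_i = \cM_{i+a}$. We write $\cM_i \simeq 0$ if $\cM_i$ is acyclic. The results quoted from \cite{KM98, KMM87} pass from $\bar{k}$ to $k$ by flat base change.

\section{Local cohomology of graded modules} \label{graded_sec}

In this section, we recall the definitions of the functors in Theorem \ref{main_thm}, and prove the formal properties of $\Omega$. The setting is as follows:
\begin{equation} \label{setting}
\parbox{0.85\textwidth}{$Y$ is a separated Noetherian scheme with a dualizing complex $\omega$, and $\cA$ is a commutative quasi-coherent $\bZ$-graded $\cO_Y$-algebra of finite type with coherent weight components.}
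\end{equation}

Let $W := \Spec_Y \cA$, with its $\bG_m$-action, and let $j^{\pm} : W^{\pm} \to W$ be the inclusion of the complement of $V(\scI^{\pm})$. Then $\Ce_{\scI^{\pm}} = \bR j^{\pm}_* (j^{\pm})^*$, and $\RGam_{\scI^{\pm}}(\cM)$ is the fiber of $\cM \to \Ce_{\scI^{\pm}}(\cM)$. Over an affine open $U = \Spec R$ of $Y$, put $A = \cA(U)$ and choose generators $f_1, \ldots, f_r$ of $I^+ = \scI^+(U)$ of positive weights. There $C^+$ is the complex
\begin{equation} \label{Cech}
\bigoplus_{s} A_{f_s} \longrightarrow \bigoplus_{s<t} A_{f_s f_t} \longrightarrow \cdots \longrightarrow A_{f_1 \cdots f_r},
\end{equation}
and $\Gamma^+$ is the same complex with $A$ placed in front. The two functors are given over $U$ by tensoring with these complexes. By \eqref{Cech}, each $C^+_i$ computes the higher direct images of a coherent sheaf on $\Proj_Y(\cA_{\geq 0})$, so it has coherent cohomology. The negative side is symmetric.

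We apply $\bD_Y$ only to bounded complexes with coherent cohomology in each weight. Represent $\omega$ by a bounded complex $\cJ$ of quasi-coherent injectives. Then $\bD_Y(\cM)$ is the complex $\bigoplus_i \cHom_{\cO_Y}(\cM_{-i}, \cJ)$ with its natural $\cA$-action.\footnote{This complex has quasi-coherent cohomology. As usual, it is regarded as an object of $\cD(\Gr(\cA))$ by applying the derived coherator in each weight, which does not change its cohomology sheaves \cite[Tag 08DB]{Sta}. This agrees with the definition in \cite[Section 2]{Yeu19}.} Over $U$, it is given by
\[
M \, \longmapsto \, \Homcom_R(M, J) := \bigoplus_i \Hom_R(M_{-i}, J),
\]
where $J = \cJ(U)$ is a bounded complex of injective $R$-modules.

\begin{defn}
Represent $\eta^{\pm} : \cA \to C^{\pm}$ by maps of complexes, and set
\[
B := \cone \bigl( (\eta^+, \eta^-) : \cA \to C^+ \oplus C^- \bigr), \qquad \Omega := \bD_Y(B).
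\]
\end{defn}

The subcomplex $C^{\pm} \subset B$ has quotient $\cone(\eta^{\mp}) \cong \Gamma^{\mp}[1]$. Dualizing gives an exact triangle in $\cD(\Gr(\cA))$ for each choice of sign:
\begin{equation} \label{key_triangle}
\Omega \xrightarrow{\ p^{\pm}\ } \bD_Y(C^{\pm}) \longrightarrow \bD_Y(\Gamma^{\mp}) \longrightarrow \Omega[1].
\end{equation}

\begin{prop} \label{formal_prop}
Suppose that $\Gamma^-_i \simeq 0$ for $i \ll 0$. Then
\begin{enumerate}
\item $\RGam_{\scI^+}(\Omega)[1] \cong \bD_Y(\Gamma^-)$ in $\cD(\Gr(\cA))$;
\item if $\Omega \cong \cA(a)$ for some $a$, then $\cA(U)$ is Gorenstein for every affine open $U \subset Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply $\RGam_{\scI^+}$ to \eqref{key_triangle} with the upper signs. It suffices to show that $\RGam_{\scI^+}\bD_Y(C^+)$ is zero, and that the natural map $\RGam_{\scI^+}\bD_Y(\Gamma^-) \to \bD_Y(\Gamma^-)$ is an isomorphism. Both can be checked over an affine open $U$.

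By \eqref{Cech}, $\bD_Y(C^+)$ is there a bounded complex of finite sums of modules $\Homcom_R(A_f, J^q)$ with $f \in I^+$. On such a module $f$ acts bijectively. On its local cohomology $f$ therefore acts both bijectively and locally nilpotently, so the local cohomology vanishes. This proves the first claim. For the second, $\bD_Y(\Gamma^-)_i \simeq 0$ for $i \gg 0$ by hypothesis. Hence $\bD_Y(\Gamma^-)$ becomes acyclic after inverting any element of positive weight, and its \v{C}ech complex is acyclic.

(2) If $F$ is a flat graded $A$-module and $E$ is an injective $R$-module, then $\Homcom_R(F,E)$ is injective in $\Gr(A)$, because it represents the exact functor $M \mapsto \Hom_R((M \otimes_A F)_0, E)$. Over $U$, both $C^+$ and $\Gamma^-$ are bounded complexes of flat graded modules, so their duals are bounded complexes of injectives. By \eqref{key_triangle}, $A(a)$ has finite injective dimension in $\Gr(A)$. Over a Noetherian $\bZ$-graded ring, forgetting the grading raises injective dimension by at most one \cite[Section 3.6]{BH93}. Thus $A$ is Gorenstein.
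\end{proof}

\section{Duality for flips and flops} \label{flip_sec}

In this section, we compute $\Omega$ in the situation of Theorem \ref{main_thm}. Write $\cO_{X^{\pm}}(i) := \cO_{X^{\pm}}(iD^{\pm})$. Since $\pi^{\pm}$ is small, we have $\pi^{\pm}_* \cO_{X^{\pm}}(i) = \cA_i$. We begin with the standard description of the \v{C}ech complexes.

\begin{lem} \label{Cech_lemma}
The algebra $\cA$ is of finite type, so that \eqref{setting} holds. In weight $i$, the map $\eta^{\pm}$ is isomorphic to the natural map $\pi^{\pm}_* \cO_{X^{\pm}}(i) \to \bR\pi^{\pm}_* \cO_{X^{\pm}}(i)$.
\end{lem}

\begin{proof}
By symmetry we may consider $X = X^+$. Choose $d > 0$ with $dD^+$ Cartier. Over an affine open of $Y$, the line bundle $\cO_X(d)$ is ample. So its section ring is finitely generated, and $A_{\geq 0}$ is a finite module over that ring \cite[Tag 0B5T]{Sta}. Together with the same fact for $A_{\leq 0}$, this gives the first statement.

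Let $\cS := \bigoplus_{i \in \bZ} \cO_X(i)$, and let $q : V = \Spec_X \cS \to X$ be the projection. The equality $\pi^+_* \cS = \cA$ defines an equivariant $Y$-morphism $g : V \to W$. We claim that $g$ is an isomorphism onto $W^+$. To see this we may take $Y$ affine. For $f \in A_{md}$ with $m > 0$, the locus $X_f$ where $f$ does not vanish is affine by ampleness, and $\cS(X_f) = A_f$ by \cite[Lemma II.5.14]{Har77}. Hence $g^{-1}(\Spec A_f) = q^{-1}(X_f)$ maps isomorphically to $\Spec A_f$. The sets $X_f$ cover $X$ and the sets $\Spec A_f$ cover $W^+$, which proves the claim. Thus $C^+$ is the derived direct image of $\cO_V$ on $Y$. As $q$ is affine, this is $\bR\pi^+_* \cS$.
\end{proof}

We use three classical results.
\begin{enumerate}
\item[(i)] \emph{Grothendieck duality} \cite[Chapter VII]{Har66}. If $\pi : X \to Y$ is a proper morphism of varieties and $\cF$ is coherent on $X$, then $\bR\cHom(\bR\pi_* \cF, \omega_Y^{\bullet}) \cong \bR\pi_* \bR\cHom(\cF, \omega_X^{\bullet})$.
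\item[(ii)] If $X$ is klt and $L$ is a $\bQ$-Cartier Weil divisor, then $\cO_X(L)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. In particular $X$ is Cohen--Macaulay, and $\omega_X^{\bullet} \cong \cO_X(K_X)[\dim X]$.
\item[(iii)] \emph{Kawamata--Viehweg vanishing} \cite[Theorem 1-2-5, Remark 1-2-6]{KMM87}. Let $(X,\Delta)$ be klt, let $\pi : X \to Y$ be projective and birational, and let $L$ be a $\bQ$-Cartier Weil divisor such that $L - K_X - \Delta$ is $\pi$-nef. Then $\bR^j\pi_* \cO_X(L) = 0$ for $j > 0$.
\end{enumerate}

\begin{lem} \label{input_lemma}
In the situation of Theorem \ref{main_thm},
\begin{enumerate}
\item $\bD_Y(C^{\pm})_i \cong C^{\pm}_{i+a}$ in the derived category of $Y$, for each $i \in \bZ$;
\item $\Gamma^+_i \simeq 0$ for $i \geq a$, and $\Gamma^-_i \simeq 0$ for $i \leq a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(X,\pi,D)$ be either side, and let $H := aD_Y - K_Y$. By smallness, $K_X + \pi^* H = aD$. Hence $\omega_X^{\bullet}[-n] \otimes \pi^*\cO_Y(H) \cong \cO_X(a)$ by (ii). Lemma \ref{Cech_lemma}, together with (i) and the projection formula, gives
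\[
\bD_Y(C^{\pm})_i \, \cong \, \bR\cHom(\bR\pi_* \cO_X(-i), \omega) \, \cong \, \bR\pi_* \bR\cHom(\cO_X(-i), \cO_X(a)).
\]
Now $\bR\cHom(\cO_X(-i), \cO_X(a)) \cong \cO_X(i+a)$. This is clear if $D$ is Cartier. In general it holds in degree zero by normality, and the higher Ext sheaves vanish because $\cO_X(-i)$ is maximal Cohen--Macaulay and $\cO_X(a)$ is dualizing. This proves (1).

The divisor $iD - K_X = (i-a)D + \pi^*H$ is $\pi$-nef on $X^+$ for $i \geq a$, and on $X^-$ for $i \leq a$. So (2) follows from (iii), with $\Delta = 0$, and Lemma \ref{Cech_lemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Proposition \ref{formal_prop} applies by Lemma \ref{input_lemma}(2), so it suffices to show that $\Omega \cong \cA(a)$. Fix a weight $i$, and consider the condition
\begin{equation} \label{good_weight}
\Gamma^{\mp}_{-i} \simeq 0 \qquad \text{and} \qquad \Gamma^{\pm}_{i+a} \simeq 0 .
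\end{equation}
By Lemma \ref{input_lemma}(2), it holds with the upper signs if $i \geq 0$, and with the lower signs if $i \leq -a$. Since $a \in \{0,1\}$, every $i$ is covered. With the appropriate signs, \eqref{key_triangle}, Lemma \ref{input_lemma}(1) and \eqref{loc_triangle} give in turn
\[
\Omega_i \, \cong \, \bD_Y(C^{\pm})_i \, \cong \, C^{\pm}_{i+a} \, \cong \, \cA_{i+a} .
\]
Hence $\Omega$ has cohomology only in degree zero, and we may regard it as a graded $\cA$-module. Its components are reflexive coherent sheaves on $Y$, and $\Omega_{-a} \cong \cO_Y$.

Let $s$ be a global generator of $\Omega_{-a}$, and define the $\cA$-linear map
\[
\theta : \cA(a) \longrightarrow \Omega, \qquad x \longmapsto xs .
\]
Then $\theta_{-a}$ is an isomorphism. On an open set where $D_Y$ is principal, $\cA$ has a unit $t$ of weight one, so $\theta_i = t^{i+a} \circ \theta_{-a} \circ t^{-i-a}$ is an isomorphism there for every $i$. Such open sets cover the regular locus of $Y$, whose complement has codimension at least two. A map of reflexive sheaves on a normal variety that is an isomorphism in codimension one is an isomorphism \cite[Proposition 1.6]{Har80}. Thus every $\theta_i$ is an isomorphism.
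\end{proof}

\begin{rem}
Theorem \ref{main_thm} also holds for $a \geq 2$. It is enough to show that $\Gamma^+_i \simeq 0$ for all $i \geq 0$, since \eqref{good_weight} then holds with the lower signs for all $i \leq 0$. We may take $Y$ affine, so that $-K_{X^-}$ is ample. Let $m\Delta^-$ be a general member of $|{-mK_{X^-}}|$, with $m$ large and divisible. Then $(X^-,\Delta^-)$ is klt by Bertini's theorem. Let $\Delta_Y$ and $\Delta^+$ be the strict transforms of $\Delta^-$. Both $K_{X^{\pm}} + \Delta^{\pm}$ are pullbacks of $K_Y + \Delta_Y \sim_{\bQ} 0$, so $(X^+,\Delta^+)$ is klt as well. Now apply (iii) to this pair and $L = iD^+$.
\end{rem}

\section{Homological flips and flops} \label{HFF_sec}

In this section, we return to the setting \eqref{setting} and relate $\Omega$ to the axioms of \cite{Yeu19}. For an integer $a \geq 0$, a \emph{homological flip/flop} is a pair of isomorphisms $\Phi^{\pm} : C^{\pm}(a) \to \bD_Y(C^{\pm})$ in $\cD(\Gr(\cA))$ such that
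\begin{equation} \label{compatible}
\bD_Y(\eta^+) \circ \Phi^+ \circ \eta^+ \, = \, \bD_Y(\eta^-) \circ \Phi^- \circ \eta^- .
\end{equation}
The link with $\Omega$ is the dual of the triangle defining $B$:
\begin{equation} \label{MV_triangle}
\Omega \xrightarrow{(p^+,\,p^-)} \bD_Y(C^+) \oplus \bD_Y(C^-) \xrightarrow{\bD_Y(\eta^+) + \bD_Y(\eta^-)} \bD_Y(\cA) \longrightarrow \Omega[1].
\end{equation}
It gives the following result of \cite[Theorem 1.21 and Section 5]{Yeu19}.

\begin{thm}
Suppose we are given a homological flip/flop, and integers $c^{\pm}$ such that $\Gamma^+_i \simeq 0$ for $i \geq c^+$ and $\Gamma^-_i \simeq 0$ for $i \leq c^-$. Then there is a map $\Psi : \Gamma^+(a)[1] \to \bD_Y(\Gamma^-)$ in $\cD(\Gr(\cA))$ which is a quasi-isomorphism in the weights
\[
i \geq \max\{-c^-,\, c^+ - a\} \qquad \text{and} \qquad i \leq \min\{-c^+,\, c^- - a\}.
\]
If $c^+ = c^- = a \in \{0,1\}$, then $\Psi$ is an isomorphism and $\cA(U)$ is Gorenstein for every affine open $U$.
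\end{thm}

\begin{proof}
By \eqref{compatible} and \eqref{MV_triangle}, there is a map $\theta : \cA(a) \to \Omega$ with $p^{\pm}\theta = \pm\Phi^{\pm}\eta^{\pm}$. In the two stated ranges, \eqref{good_weight} holds with the upper and the lower signs respectively. There $p^{\pm}$ and $\Phi^{\pm}\eta^{\pm}$ are quasi-isomorphisms, and hence so is $\theta$. In particular $Z := \cone(\theta)$ is acyclic in large weights, so $\RGam_{\scI^+}(Z) \cong Z$. Let $\Psi$ be $\RGam_{\scI^+}(\theta)[1]$ followed by the isomorphism of Proposition \ref{formal_prop}(1). Its cone is $Z[1]$, which proves the first statement. Under the last hypothesis the two ranges cover $\bZ$, so $Z \simeq 0$ and Proposition \ref{formal_prop}(2) applies.
\end{proof}

\begin{rem}
In the situation of Theorem \ref{main_thm}, the maps $\Phi^{\pm}$ and their compatibility are a consequence of our proof. Let $\theta : \cA(a) \to \Omega$ be the isomorphism found there. By the proof of Proposition \ref{formal_prop}(1) and its mirror image, $\Ce_{\scI^{\pm}}$ fixes the second term of \eqref{key_triangle} and kills the third. Applying it to $\pm p^{\pm}\theta$ therefore gives isomorphisms $\Phi^{\pm}$ with $\Phi^{\pm}\eta^{\pm} = \pm p^{\pm}\theta$. They satisfy \eqref{compatible} because consecutive maps in \eqref{MV_triangle} compose to zero.
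\end{rem}

\end{document}
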